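\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\gr}{gr}
\newcommand{\lar}{\longrightarrow}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\A}{\mathcal A}
\newcommand{\Gr}{\mathbb G}
\newcommand{\Sch}{\mathbb S}

\begin{document}

\title[Torsion of symmetric algebras]{Torsion of symmetric algebras of ideals with linear syzygies}
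\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification}. Primary 13A30; Secondary 13C40, 13D02, 13D45.}

\begin{abstract}
Eisenbud and Ulrich conjectured that if a linearly presented ideal is of linear type on the punctured spectrum, then the torsion of each symmetric power is generated in the lowest possible degree, and is annihilated by the variables when the whole resolution is linear. We disprove both assertions: they fail simultaneously, by an arbitrarily large margin, for perfect prime ideals of height three with linear resolution. The proof identifies the torsion with the canonical module of an Artinian determinantal ring. We also answer a question of Eisenbud, Huneke and Ulrich by constructing ideals of dimension zero, linear for any prescribed number of steps, whose squares are not linearly presented.
\end{abstract}

\maketitle

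\section{Introduction}

Let $R=k[x_1,\ldots,x_n]$ be a standard graded polynomial ring over a field, with homogeneous maximal ideal $\m$, and let $I$ be an ideal generated by forms of degree $\delta$. The {\em torsion} of the symmetric algebra of $I$ is the kernel $\A$ of its map onto the Rees algebra,
\[
0\lar \A=\bigoplus_{t\geq 2}\A_t\lar \Sym(I)\lar \bigoplus_{t\geq 0}I^t\lar 0.
\]
It consists of those equations of the blowup that cannot be read from a presentation matrix. We grade $\Sym_t(I)$ so that its generators have degree $t\delta$. The ideal is {\em of linear type} if $\A=0$, and it is {\em of linear type on the punctured spectrum} if every $\A_t$ has finite length.

Assume that $I$ has the latter property and is linearly presented. The paper \cite{EHU} of Eisenbud, Huneke and Ulrich leaves the following questions open.
\begin{itemize}
\item[(i)] Is $\A_t$ generated in degree $t\delta$ for every $t$? In other words, is $I$ of {\em fiber type}?
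\item[(ii)] If $I$ has a linear resolution, is $\m\A=0$?
\item[(iii)] If $I$ is $\m$-primary, are its powers linearly presented?
\end{itemize}
That (i) and (ii) have affirmative answers is a conjecture of Eisenbud and Ulrich, \cite[Conjecture 1.6]{EHU}. Item (iii) is raised after \cite[Conjecture 1.5]{EHU}. (We use the numbering of the arXiv version.) The purpose of this paper is to show that all three answers are negative.

\medskip

The conjecture holds for perfect ideals of height two, by Morey and Ulrich \cite{MU}, and (i) holds for Gorenstein ideals of height three, by Kustin, Polini and Ulrich \cite{KPU}. If $I$ is $\m$-primary and its resolution is linear for $\lceil n/2\rceil$ steps, then $\A_t$ is concentrated in degree $t\delta$ \cite[Section 9]{EHU}. Examples of Sturmfels \cite{Stu} and Conca \cite{Con} explain why (iii) is restricted to primary ideals. A different conjecture from \cite{EHU}, on the first power of such an ideal that equals a power of $\m$, was recently proved in characteristic zero by Yang \cite{Yang}.

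Our formula for the torsion resembles the one-step normalization theorem of Polini, Ulrich, Vasconcelos and Villarreal \cite[Theorem 4.1]{PUVV}. They compare two blowup algebras that agree on the punctured spectrum by moving their discrepancy to a graded Cohen--Macaulay ring whose canonical module is known. The $a$-invariant of that ring then gives the exact ideal by which one has to take a colon. We compare the symmetric algebra and the Rees algebra. The auxiliary ring, a residual intersection in \cite{PUVV}, is here a symmetric determinantal ring.

\smallskip

Section~\ref{torsion} attaches two indices to $\A_t$ and proves the conjecture for linear resolutions in small dimension. It then answers (iii), and with it (i) for primary ideals, over any field (Theorem~\ref{primary}). Section~\ref{minors} isolates the piece of largest projective dimension in the quotient by a power of the ideal of submaximal minors of a generic symmetric matrix. The tools there are those developed by Raicu and Weyman \cite{Rai,RW}.

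In Section~\ref{canonical} we specialize the matrix and compute $\A_t$ in characteristic zero (Theorem~\ref{main}). As a result, (ii) fails for smooth curves in $\mathbb P^4$, where the number of variables is the least possible (Corollary~\ref{curves}). Moreover, (i) and (ii) fail together for prime ideals with linear resolution (Corollary~\ref{both}).

\section{Torsion of symmetric powers}\label{torsion}

For a finitely generated graded module $M$, let $b_i(M)$ be the largest degree in which $\Tor_i(M,k)$ is nonzero, or $-\infty$ if there is none. An ideal $I$ generated in degree $\delta$ is {\em linear for $p$ steps} if $b_i(I)\leq\delta+i$ for $i\leq p$. The case $p=1$ is that of a linear presentation.

\subsection*{Indices of torsion}

\begin{Definition}
Let $I$ be generated in degree $\delta$ and of linear type on the punctured spectrum. Suppose that $\A_t\neq 0$.
\begin{itemize}
\item[(i)] The {\em generation index} of $\A_t$ is $\gamma_t(I)=b_0(\A_t)-t\delta$.
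\item[(ii)] The {\em annihilation index} of $\A_t$ is the least integer $\varepsilon=\varepsilon_t(I)$ with $\m^{\varepsilon}\A_t=0$.
\end{itemize}
Both indices are taken to be zero if $\A_t=0$.
\end{Definition}

In these terms the conjecture predicts $\gamma_t(I)=0$ for a linear presentation and $\varepsilon_t(I)\leq 1$ for a linear resolution. The first index is tied to the syzygies of the powers.

\begin{Proposition}\label{syz}
If $I$ is linearly presented, then
\[
\Tor_1^R(I^t,k)_j\cong(\A_t\otimes_Rk)_j\qquad\text{for } j\geq t\delta+2.
\]
\end{Proposition}

\begin{proof}
A linear presentation $F_1\to F_0$ of $I$ gives a linear presentation $F_1\otimes\Sym_{t-1}(F_0)\to\Sym_t(F_0)$ of $\Sym_t(I)$. Hence $\Tor_i(\Sym_t(I),k)_j=0$ for $i\leq 1$ and $j\geq t\delta+2$. Now apply $\Tor(-,k)$ to the sequence defining $\A_t$.
\end{proof}

\subsection*{Small dimension}

The next statement marks the range in which there are no counterexamples with linear resolution. It rests on the inequality
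\begin{equation}\label{tensor}
\reg(M\otimes M')\leq\reg M+\reg M'\qquad\text{if }\dim\Tor_1(M,M')\leq 1,
\end{equation}
valid for finitely generated graded modules over a polynomial ring (\cite{Cav}, \cite[Corollary 3.1]{EHU}).

\begin{Proposition}\label{small}
Let $k$ have characteristic zero. Suppose that $I$ has a linear resolution and is of linear type on the punctured spectrum.
\begin{itemize}
\item[{\rm (a)}] If $n\leq 4$ or $\dim R/I\leq 1$, then $\gamma_t(I)=0$ and $\varepsilon_t(I)\leq 1$ for all $t$.
\item[{\rm (b)}] If $n\leq 5$ or $\dim R/I\leq 2$, then $\gamma_t(I)=0$ for all $t$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $E$ be a module over a polynomial ring $R'$, generated in degree $\delta$ and with linear resolution. Assume either that $E$ is locally free outside a closed set of dimension at most one, or that $\dim R'\leq 4$ and all $\Sym_j(E)$ are torsionfree on the punctured spectrum. Then $\dim\Tor_1(E,\Sym_j(E))\leq 1$ for all $j$. This is clear in the first case. In the second it holds because $\Tor_1$ of two finitely generated torsionfree modules vanishes over a regular local ring of dimension at most two.

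In characteristic zero $\Sym_t(E)$ is a direct summand of $E\otimes\Sym_{t-1}(E)$. By (\ref{tensor}) and induction, $\reg\Sym_t(E)\leq t\delta$. Thus every graded submodule of finite length of $\Sym_t(E)$ is concentrated in degree $t\delta$. The choice $E=I$ proves (a).

For (b), choose a nonzero linear form $\ell$ outside the finitely many primes other than $\m$ that are associated to some $R/I^j$. Put $R'=R/(\ell)$ and $E=I/\ell I$. On the punctured spectrum $\Sym_j(E)$ agrees with $I^j/\ell I^j$, which embeds in $R'$ there. So the preceding paragraph applies to $E$. As $\ell$ is regular on $I^t$, the module $\A_t/\ell\A_t$ embeds in $\Sym_t(E)$. It is therefore concentrated in degree $t\delta$, and Nakayama's lemma gives (b).
\end{proof}

\subsection*{Primary ideals}

No fixed number of linear steps is enough for (i) or (iii).

\begin{Theorem}\label{primary}
Let $k$ be any field and let $p,a\geq 1$. In $4p+4$ variables there is an $\m$-primary monomial ideal $I$, generated in degree $\delta=(4p+1)a+2$ and linear for $p$ steps, such that
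\[
\Tor_1^R(I^2,k)_{2\delta+2a}\neq 0.
\]
In particular $I^2$ is not linearly presented, and $\gamma_2(I)\geq 2a$.
\end{Theorem}

\begin{proof}
Set $r=2p+1$, $B=k[x_1,\ldots,x_r,y_1,\ldots,y_r]$ and $R=B[u,v]$. Let $Q\subset B$ be generated by the $(2a+1)$-st powers of the variables, and put
\[
f=(x_1\cdots x_r)^a,\qquad g=(y_1\cdots y_r)^a,
\]
\[
J=QR+(u,v)^3+(u^2f,\ uvg,\ v^2f),\qquad I=J_{\geq\delta}.
\]
Note that $\delta=ra+2pa+2$. The ideal $J$ is $\m$-primary and generated in degrees at most $\delta$. Hence $I$ is generated in degree $\delta$, and $I^2=(J^2)_{\geq 2\delta}$.

We first check linearity. The ideals $Q$ and $Q:f$ are complete intersections generated in degrees at most $2a+1$. The sequence
\[
0\lar \bigl(B/(Q:f)\bigr)(-ra)\lar B/Q\lar B/(Q,f)\lar 0
\]
and its analogue for $g$ show that each of the $B$-modules $L=B/Q$, $B/(Q,f)$, $B/(Q,g)$ satisfies
\[
b_j(L)-j\leq\max\{2aj,\ ra+2a(j-1)-1\}\leq\delta-3\qquad\text{for } j\leq p+1.
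\]
The same bound holds for $L$ as an $R$-module annihilated by $u$ and $v$, since its resolution is only tensored with the Koszul complex of $u,v$. The $(u,v)$-adic filtration of $R/J$ has factors that are sums of such modules, with generators in degrees $0$, $1$ and $2$. Therefore $b_j(R/J)\leq\delta-1+j$ for $j\leq p+1$, that is, $b_i(J)\leq\delta+i$ for $i\leq p$. Since $J/I$ vanishes in degrees $\geq\delta$, we also have $b_{i+1}(J/I)\leq\delta+i$. It follows that $I$ is linear for $p$ steps.

Now consider the monomial $w=u^2v^2f^2g^2$, of degree $2\delta+2a$. No generator of $Q$ divides $w$, and the other generators of $J$ have degree at least two in $u,v$. So the only products of two generators of $J$ that divide $w$ are
\[
w_1=u^2v^2f^2\qquad\text{and}\qquad w_2=u^2v^2g^2 .
\]
They have degree less than $2\delta$, and their least common multiple is $w$. Thus the generators of $I^2$ dividing $w$ form two disjoint nonempty classes, the multiples of $w_1$ and the multiples of $w_2$. Two generators from different classes have least common multiple $w$.

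The syzygies of $I^2$ are generated by the binomial relations between pairs of generators. Such a relation whose multidegree properly divides $w$ involves only one class. Consequently, in any combination of these relations of multidegree $w$, the scalar coefficients on the first class add up to zero. A binomial relation joining the two classes does not have this property, so it is a minimal syzygy. The assertion on $\gamma_2(I)$ follows from Proposition~\ref{syz}.
\end{proof}

\begin{Example}
For $p=a=1$, the ideal $I$ is generated by the monomials of degree $7$ in
\[
(x_1^3,x_2^3,x_3^3,y_1^3,y_2^3,y_3^3)+(u,v)^3+(u^2x_1x_2x_3,\ uvy_1y_2y_3,\ v^2x_1x_2x_3).
\]
It is linearly presented, and its square has a minimal relation of degree $16$.
\end{Example}

\begin{Remark}
The generators involving $u$ and $v$ are modeled on Conca's examples \cite{Con}, and the passage from $J$ to $I$ is the truncation principle of \cite[Proposition 1.7]{EHU}. The theorem also contradicts the prediction, in the arXiv version of \cite{EHU}, that $I^t$ is linear for $pt$ steps. As far as we recall, the journal version withdraws that prediction because of an example of Caviglia, and we claim no priority for its failure.
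\end{Remark}

\section{Powers of ideals of symmetric minors}\label{minors}

From now on $k$ has characteristic zero. Let $V$ be a vector space of dimension $d\geq 4$, let $Z$ be a generic symmetric $d\times d$ matrix, and set
\[
P=k[Z]=\Sym(\Sym_2V),\qquad \Delta=\det Z,\qquad \fa=I_{d-1}(Z).
\]
We write $\n$ for the homogeneous maximal ideal of $P$ and $\Sch_\lambda$ for Schur functors. Partitions have at most $d$ parts and are added componentwise. We shall use four known results.

\begin{itemize}
\item[(A)] The ideal $I_j(Z)$ is prime and perfect, of height $\binom{d-j+2}{2}$ \cite{Kutz}. If $0<r<d$ and $d-r$ is odd, then $P/I_{r+1}(Z)$ is Gorenstein \cite{Goto}.
\item[(B)] The ideal $\fa$ has a linear resolution \cite{Joz} and is of linear type \cite{Kot}.
\item[(C)] One has $P=\bigoplus_\lambda P_\lambda$, where $P_\lambda\cong\Sch_{2\lambda}V$ lies in degree $|\lambda|$ and $P_{(1^j)}$ is the span of the $j\times j$ minors. The ideal generated by $P_\lambda$ is $\bigoplus_{\mu\supseteq\lambda}P_\mu$ \cite{Abe}.
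\item[(D)] (Bott's theorem, \cite[Section 4.1]{Wey}.) Let $\Gr$ be the Grassmannian of quotients of $V$ of rank $l$, with tautological quotient $\mathcal Q$ and subbundle $\mathcal K$. Let $\alpha\in\mathbb Z^l$ and $\beta\in\mathbb Z^{d-l}$ be nonincreasing, and put $w=(\alpha,\beta)$. If two of the integers $w_i-i$ coincide, then $\Sch_\alpha\mathcal Q\otimes\Sch_\beta\mathcal K$ has no cohomology. Otherwise it has exactly one nonzero cohomology group, whose index is the number of pairs $i<j$ with $w_i-i<w_j-j$. If $w$ is nonincreasing, that group is $H^0=\Sch_wV$.
\end{itemize}

\subsection*{Components of the powers}

For a partition $\lambda$, let $c_j(\lambda)$ be $d$ minus the length of its $j$-th column. These numbers form a nondecreasing sequence. The following description is known (cf.\ \cite{Abe}); we include the short proof.

\begin{Lemma}\label{powers}
The ideal $\fa^t$ is the sum of the $P_\lambda$ with $c_1(\lambda)+\cdots+c_t(\lambda)\leq t$.
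\end{Lemma}

\begin{proof}
The distinct cofactors of $Z$ span a copy of $\Sym_2V^*\otimes(\det V)^2$. They are algebraically independent, because taking the adjugate is a dominant map on symmetric matrices. Thus the generators of $\fa^t$ span
\[
\Sym_t(\Sym_2V^*)\otimes(\det V)^{2t}=\bigoplus_{|\mu|=t}\Sch_{2\mu}V^*\otimes(\det V)^{2t}.
\]
These are the $P_\lambda$ with $\lambda$ obtained from the rectangle $(t^d)$ by removing $t$ boxes. A partition contains one of them if and only if it misses at most $t$ boxes of the rectangle. Now apply (C).
\end{proof}

\subsection*{Projective dimension}

The modules in the next lemma, and their realization on Grassmannians, are those of Raicu and Weyman \cite{RW}. We prove the estimate that we need.

\begin{Lemma}\label{bott}
Let $0<l<d$ and $c=d-l$, and let $z$ be a partition with $z_1=\cdots=z_l=h$. Let $M$ be a graded $GL(V)$-equivariant $P$-module with
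\[
M\cong\bigoplus_y\Sch_{2(z+y)}V,
\]
where $y$ runs over the partitions with at most $l$ parts. If $M$ is generated by the summand $y=0$, then
\[
\pd_PM\leq\binom{c+1}{2}+2(dh-|z|).
\]
\end{Lemma}

\begin{proof}
The skew diagram $2(z+y)/2z$ is a translate of $2y$. By the Littlewood--Richardson rule, $\Sch_{2(z+y)}V$ occurs exactly once in $P\otimes\Sch_{2z}V$. Hence $M$ is the quotient of $P\otimes\Sch_{2z}V$ by the sum of all the other isotypic components. In particular the hypotheses determine $M$ up to a shift of degrees.

We construct such a module on the Grassmannian $\Gr$ of (D). Let $Y$ be the vector bundle $\operatorname{Spec}_{\Gr}\Sym(\Sym_2\mathcal Q)$, of rank $e=\binom{l+1}{2}$. Let $\mathcal M$ be the pullback to $Y$ of
\[
(\det\mathcal Q)^{2h}\otimes\Sch_\beta\mathcal K,\qquad \beta=(2z_{l+1},\ldots,2z_d).
\]
By (D), $\mathcal M$ has no higher cohomology, and $H^0(Y,\mathcal M)$ has the required decomposition. It is torsionfree over $H^0(Y,\mathcal O_Y)=P/I_{l+1}(Z)$. So the product of highest weight vectors of $P_y$ and of $\Sch_{2z}V$ is nonzero, and it generates the representation $\Sch_{2(z+y)}V$. Thus $H^0(Y,\mathcal M)$ is generated by the summand $y=0$, and we may identify it with $M$.

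The fiber of $Y\to\operatorname{Spec}P$ over $\n$ is the zero section. The only local cohomology sheaf of $\mathcal O_Y$ along it has index $e$, and equals $\Sym(\Sym_2\mathcal Q^*)\otimes(\det\mathcal Q)^{-l-1}$. Therefore
\begin{equation}\label{lc}
H^i_\n(M)\cong\bigoplus_\alpha H^{i-e}(\Gr,\Sch_\alpha\mathcal Q\otimes\Sch_\beta\mathcal K),
\end{equation}
where $2h-l-1\geq\alpha_1\geq\cdots\geq\alpha_l$ and all $\alpha_j\equiv l+1\pmod 2$.

Consider a nonzero summand and put $w=(\alpha,\beta)$. The integers $w_i-i$ are distinct and at most $2h-l-1$. Fix $j>l$. There are $2(h-z_j)+(j-l-1)$ integers greater than $w_j-j$ and at most $2h-l-1$. Of these, $j-l-1$ are the values $w_i-i$ with $l<i<j$. Hence at most $2(h-z_j)$ indices $i\leq l$ satisfy $w_i-i>w_j-j$. Summing over $j$ and applying (D), we obtain
\[
\depth M\geq e+lc-2\sum_{j>l}(h-z_j)=e+lc-2(dh-|z|).
\]
Since $\dim P=e+lc+\binom{c+1}{2}$, the Auslander--Buchsbaum formula gives the bound.
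\end{proof}

\begin{Remark}\label{ainv}
For $z=0$ and $l=r$ the module is $P/I_{r+1}(Z)$, and the summand $\alpha$ of (\ref{lc}) has degree $\frac12\sum\alpha_j$. By (D) it contributes exactly when $\alpha_1\leq-d$. If $d-r$ is odd, the weight $\alpha=(-d,\ldots,-d)$ has the correct parity. This recovers the known value $-dr/2$ of the $a$-invariant in the Gorenstein case.
\end{Remark}

We now filter $P/\fa^t$ by such modules, in the way Raicu does for generic matrices \cite{Rai}.

\begin{Theorem}\label{filtration}
Let $t\geq 2$ and $d\geq t+2$, and put $C=P/(\fa^t,\Delta^{t-1})$. Multiplication by $\Delta^{t-1}$ gives an exact sequence
\[
0\lar\bigl(P/I_{d-t}(Z)\bigr)(-(t-1)d)\lar P/\fa^t\lar C\lar 0,
\]
and $\pd_PC\leq\binom{t+2}{2}-1$.
\end{Theorem}

\begin{proof}
We have $\Delta^{t-1}P_y=P_{y+((t-1)^d)}$. By Lemma~\ref{powers}, this lies in $\fa^t$ exactly when $y$ has at least $d-t$ parts. Hence $\fa^t:\Delta^{t-1}=I_{d-t}(Z)$, which gives the sequence.

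Let $\lambda$ be a partition with $P_\lambda\not\subset\fa^t$, and write $c_j=c_j(\lambda)$. Let $c$ be the least nonnegative integer such that
\[
\sum_{j=1}^t\min\{c_j,c\}>t .
\]
By Lemma~\ref{powers} it exists, and $2\leq c\leq t+1<d$. Let $z$ be the partition formed by the columns of $\lambda$ with $c_j<c$, and let $h$ be their number. We call $(c,z)$ the {\em type} of $\lambda$. The minimality of $c$ gives $c_t\geq c$, so that $h<t$. It also gives
\begin{equation}\label{defect}
dh-|z|=c_1+\cdots+c_h\leq t-(t-h)(c-1)\leq t+1-c .
\end{equation}
There are finitely many types. The numbers $\min\{c_j,c\}$ depend only on the type and determine it. So the partitions of type $(c,z)$ are precisely the $z+y$, where $y$ has at most $l=d-c$ parts.

Order the types totally, so that $(c,z)$ precedes $(c',z')$ whenever $c<c'$, or $c=c'$ and $z\subsetneq z'$. Suppose that $\lambda\subset\mu$ have types $(c,z)$ and $(c',z')$. Since $c_j(\mu)\leq c_j(\lambda)$, we have $c\leq c'$, and $z\subset z'$ in case of equality. By (C), the sum of $\fa^t$ and all $P_\lambda$ of type at least $(c,z)$ is therefore an ideal. These ideals define a filtration of $P/\fa^t$. Again by (C), the factor of type $(c,z)$ is generated by $P_z$, so it satisfies the hypotheses of Lemma~\ref{bott}.

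If $c=t+1$, then (\ref{defect}) forces $h=t-1$ and $z=((t-1)^d)$. This factor is the submodule generated by $\Delta^{t-1}$. The remaining factors filter $C$ and have $2\leq c\leq t$. By Lemma~\ref{bott} and (\ref{defect}), their projective dimensions are at most
\[
\binom{c+1}{2}+2(t+1-c)<\binom{c+1}{2}+\sum_{j=c+1}^{t+1}j=\binom{t+2}{2}. \qedhere
\]
\end{proof}

\section{The torsion as a canonical module}\label{canonical}

The submodule in Theorem~\ref{filtration} has projective dimension $\binom{t+2}{2}$. If we specialize to one variable fewer than this number, it alone accounts for the torsion of the $t$-th symmetric power. For a graded module $M$ of finite length, $M^\vee$ denotes its graded $k$-dual, so that $(M^\vee)_j=(M_{-j})^*$.

\begin{Theorem}\label{main}
Let $k$ be a field of characteristic zero, let $t\geq 2$ be even, and let $\delta>t$. Let $X$ be a general symmetric matrix of size $\delta+1$ whose entries are linear forms in $R=k[x_1,\ldots,x_n]$, where $n=\binom{t+2}{2}-1$. Then $I=I_\delta(X)$ is a perfect prime ideal of height three, it has a linear resolution, and it is of linear type on the punctured spectrum. The ring $R/I_{\delta-t+1}(X)$ is Artinian, and
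\[
\A_t\cong\bigl(R/I_{\delta-t+1}(X)\bigr)^\vee\Bigl(-t\delta-\frac{t(\delta-t)}{2}\Bigr).
\]
In particular $\ann_R\A_t=I_{\delta-t+1}(X)$ and $\A_t=0:_{\Sym_t(I)}I_{\delta-t+1}(X)$.
\end{Theorem}

\begin{proof}
We keep the notation of Section~\ref{minors}, with $d=\delta+1$, and put $D=P/I_{d-t}(Z)$. Write $R=P/(\ell_1,\ldots,\ell_s)$, where the $\ell_i$ are general linear forms, $s=\dim P-n$, and $X$ is the image of $Z$.

Since $n\geq 5$, the modules $P/\fa$ and $C$ have depth at least $s$, by (A) and Theorem~\ref{filtration}. So $\ell_1,\ldots,\ell_s$ is a regular sequence on both. It follows that $I\cong\fa\otimes_PR$ is perfect of height three, with a linear resolution. By Bertini's theorem $\operatorname{Proj}(R/I)$, which has dimension $n-4\geq1$, is integral. As $R/I$ is Cohen--Macaulay, $I$ is prime. By (B) we have $\Sym_j(I)=\fa^j\otimes_PR$, whence
\begin{equation}\label{tor}
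\A_j=\ker(\fa^j\otimes_PR\to R)=\Tor_1^P(P/\fa^j,R)\qquad\text{for all } j .
\end{equation}

We claim that all these modules have finite length. Let $W$ be the polynomial ring in the coefficients of $s$ generic linear forms on $P$, and consider their Koszul complex on $W\otimes_k\gr_\fa(P)$. After inverting any entry of $Z$ these forms become part of a system of variables, so the complex becomes acyclic. Its terms are flat over $W$. Its zeroth homology is a finitely generated $W$-algebra, hence flat over a dense open subset of $\operatorname{Spec}W$. Acyclicity is therefore preserved on specializing to general $\ell_1,\ldots,\ell_s$. Thus $\Tor_1^P(\fa^j/\fa^{j+1},R)$ has finite length for all $j$ at once, and the claim follows from (\ref{tor}).

Next, $\Tor_i^P(C,R)=0$ for $i>0$. Theorem~\ref{filtration} and (\ref{tor}) give
\[
\A_t\cong\Tor_1^P(D,R)(-(t-1)d).
\]
By (A) the ring $D$ has dimension $s-1$, and it is Gorenstein because $t+1$ is odd. Hence $\ell_1,\ldots,\ell_{s-1}$ is a regular sequence on $D$, and $G=D/(\ell_1,\ldots,\ell_{s-1})$ is an Artinian Gorenstein ring. By Remark~\ref{ainv}, with $r=\delta-t$, its socle degree is
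\[
\sigma=a(D)+\dim D=-\frac{d(\delta-t)}{2}+\binom{d+1}{2}-\binom{t+2}{2}=\frac{(t+2)(\delta-t)}{2}.
\]
Computing Tor with the Koszul complex and using duality over $G$, we find
\[
\Tor_1^P(D,R)\cong(0:_G\ell_s)(-1)\cong(G/\ell_sG)^\vee(-\sigma-1).
\]
Finally, $G/\ell_sG=R/I_{\delta-t+1}(X)$ and $(t-1)d+\sigma+1=t\delta+t(\delta-t)/2$. This proves the formula for $\A_t$. The last assertions follow, since a module of finite length and its dual have the same annihilator and $I^t$ is torsionfree.
\end{proof}

We read off the two extreme cases, $t=2$ and $t=\delta-1$.

\begin{Corollary}\label{curves}
Let $\delta\geq 3$, and let $I$ be generated by the $\delta\times\delta$ minors of a general symmetric matrix of linear forms of size $\delta+1$ in five variables. Then $I$ has a linear resolution and defines a smooth curve in $\mathbb P^4$, and
\[
\ann_R\A_2=\m^{\delta-1}.
\]
Thus $\varepsilon_2(I)=\delta-1\geq 2$.
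\end{Corollary}

\begin{proof}
The curve is smooth by Bertini's theorem, since the singular locus of $P/\fa$ is defined by $I_{d-2}(Z)$, of height six. By Theorem~\ref{main}, the component of $\A_2$ of degree $2\delta-1$ is dual to $(R/I_{\delta-1}(X))_{\delta-1}$. That component is zero, because $\Sym_2(I)$ begins in degree $2\delta$. Since $I_{\delta-1}(X)$ is generated in degree $\delta-1$, it equals $\m^{\delta-1}$.
\end{proof}

\begin{Corollary}\label{both}
Let $a\geq 1$, and let $I$ be the ideal of Theorem~\ref{main} with $t=4a$ and $\delta=4a+1$. Then
\[
(\A_t)_{t\delta+i}\neq 0\quad\Longleftrightarrow\quad a\leq i\leq 2a .
\]
Moreover $\gamma_t(I)\geq a$ and $\varepsilon_t(I)=a+1$. In particular $I$ is not of fiber type and $\m\A\neq0$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{main}, $\A_t\cong(R/I_2(X))^\vee(-t\delta-2a)$. So it suffices to prove that the last nonzero component of $R/I_2(X)$ has degree $a$.

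Let $d=4a+2$ and $B=k[y_1,\ldots,y_d]$. Sending $Z$ to the matrix $(y_iy_j)$ identifies $P/I_2(Z)$ with the second Veronese subring of $B$, and the linear forms of $P$ with the quadrics of $B$. Here $s=d+1$. Hence
\[
(R/I_2(X))_j\cong\bigl(B/(q_1,\ldots,q_{d+1})\bigr)_{2j}
\]
for general quadrics $q_i$. The ring $B/(q_1,\ldots,q_d)$ has Hilbert function $j\mapsto\binom dj$. For $j=a$ the displayed space therefore has dimension at least $\binom{d}{2a}-\binom{d}{2a-2}>0$.

Its vanishing for $j=a+1$ is an open condition on the $q_i$, so it may be checked for
\[
y_1^2,\ \ldots,\ y_d^2,\ (y_1+\cdots+y_d)^2 .
\]
In characteristic zero, the hard Lefschetz theorem for $B/(y_1^2,\ldots,y_d^2)$ says that $(y_1+\cdots+y_d)^{d-2i}$ maps the component of degree $i$ bijectively to that of degree $d-i$, for $i\leq d/2$ \cite{Sta}. The case $i=2a$ is the required vanishing.
\end{proof}

\begin{Remark}
By Proposition~\ref{small}, the five variables in Corollary~\ref{curves} cannot be lowered in characteristic zero. The same proposition shows that those ideals are of fiber type, so (ii) fails even when (i) holds. For $a\geq 2$, Proposition~\ref{syz} shows that the power $I^{4a}$ in Corollary~\ref{both} is not linearly presented.
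\end{Remark}

\begin{Example}
For $a=1$, the ideal $I$ is generated by the $21$ submaximal minors of a general symmetric $6\times 6$ matrix of linear forms in $14$ variables, and $\A_4\cong(R/\m^2)^\vee(-22)$. The minors satisfy no polynomial relation of degree at most four. Nevertheless the Rees algebra has $14$ independent equations, linear in the variables and quartic in the minors, that do not hold in the symmetric algebra. No nonzero linear combination of them is annihilated by $\m$.
\end{Example}

\begin{Question}
In characteristic zero, the least number of variables in which (i) fails for an ideal with linear resolution lies between $6$ and $14$. What is it? For $\m$-primary ideals with $n\geq 8$ divisible by four, $n/2$ linear steps imply (i) and $n/4-1$ steps do not. Where is the threshold?
\end{Question}

\end{document}
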